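# Precise large deviations for subexponential functions of long-memory Gaussian sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_n$ be the partial sums of a function of a stationary Gaussian sequence, with a regularly varying or lognormal-type marginal distribution. We prove that $P(S_n>x)\sim P(\sigma_nZ+M_n>x)$ uniformly over all real $x$. Here $Z$ is the normal or Hermite limit of $S_n/\sigma_n$, and $M_n$ is an independent maximum of $n$ iid copies of the marginal. The result holds for every Hermite rank, in both the Breuer–Major and the Dobrushin–Major–Taqqu regime, and it identifies the big-jump domain. We also find the exact decay of the correlations needed for the big-jump approximation at linear scale. For regularly varying tails this is Berman's condition. Finally, we show that the restriction which excludes Weibull tails is necessary.

## 1. Introduction

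Let $(Y_t)$ be a stationary Gaussian sequence with standard normal marginals and correlations $r(h)\to0$. For a measurable function $G$ put
$$X_t=G(Y_t),\qquad S_n=X_1+\dots+X_n,\qquad \sigma_n^2=\operatorname{var}(S_n).$$
A generic element $X$ is assumed centered, with finite variance and a distribution function $F$ whose support is unbounded to the right. We write $\overline F=1-F$ and $Q=-\log\overline F$.

### 1.1. Precise large deviations in the iid case

One calls $(t_n)$ a *separating sequence* if
$$\sup_{x>t_n}\Big|\frac{P(S_n>x)}{n\overline F(x)}-1\Big|\to0,\qquad n\to\infty. \tag{1.1}$$
For iid summands which are regularly varying with index $\alpha>2$, Nagaev's theorem [19] describes the entire tail:
$$P(S_n>x)\sim\overline\Phi(x/\sigma_n)+n\overline F(x)\quad\text{uniformly for }x\ge\sigma_n. \tag{1.2}$$
The two terms exchange roles at $\sigma_n\sqrt{(\alpha-2)\log n}$. Lighter subexponential tails were treated by Rozovskii [24] and by Denisov, Dieker and Shneer [9].

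### 1.2. Precise large deviations under dependence

For regularly varying sequences, versions of (1.1) are known for linear processes [16], stochastic recurrence equations [6], and Markov chains and other weakly dependent models [17].

Mikosch and Rodionov [15] proved (1.1) for $m$-dependent sequences with lognormal-type tails. Their examples include $e^{Y_t}$ with $m$-dependent Gaussian $(Y_t)$, where they need $t_n\gg\sqrt n(\log n)^2$. Their method relies on the finite range of dependence and does not reach Weibull tails. Correlated lognormal sums with a fixed number of terms were treated in [2].

Under long memory, Peligrad, Sang, Zhong and Wu [21] proved an analog of (1.2) for linear processes with regularly varying noise, where $S_n$ is a weighted sum of independent variables. For nonlinear functions of such processes they obtained the normal zone only. Recent work concerns the clustering of large deviations in linear models [27] and nonuniform bounds under weak dependence [12].

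The sequences $G(Y_t)$ are the standard nonlinear long-memory model. Their weak limits were found by Breuer and Major [5], Dobrushin and Major [10] and Taqqu [26]; see [25] for infinite variance. We know of no analog of (1.2) for them under long memory. There is no heavy-tailed innovation to isolate, the sequence need not be strongly mixing, and truncation of $G$ destroys the Hermite rank.

### 1.3. Goals of this paper

Theorem 3.1 gives the tail of $S_n$ on the whole line, with relative error tending to zero, in the central and non-central regimes. Corollary 3.2 extracts sharp separating sequences. Theorem 3.3 and Proposition 3.4 determine how strong the memory may be, and how light the tail may be, before (1.1) fails.

The conditions are collected in Section 2 and the results in Section 3. Section 4 treats large sample covariance matrices. Sections 5–8 contain the proofs.

## 2. Preliminaries

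### 2.1. Condition (T)

- **T₁** $Q$ is slowly varying, $\liminf_{x\to\infty} Q(x)/\log x>2$, and $P(X<-x)=O(\overline F(x))$.
- **T₂** $Q(x/Q(x))\sim Q(x)$.
- **T₃** $\overline F(x+x/Q(x)^A)\sim\overline F(x)$ for some $A>0$.

Condition T₂ is implied by conditions C₁ and C₂ of [15]. Iterating it gives
$$Q(x/Q(x)^K)\sim Q(x)\quad\text{for every }K>0. \tag{2.1}$$
By T₃ and monotonicity, $\overline F(x+y)\sim\overline F(x)$ whenever $|y|=o(x/Q(x)^A)$.

For explicit results we use the following scale. Let $\beta>1$ and $\alpha>0$, or $\beta=1$ and $\alpha>2$. We write $F\in\mathbf{LN}(\alpha,\beta)$ if $P(X<-x)=O(\overline F(x))$ and $\overline F\sim e^{-Q_0}$ for a continuously differentiable $Q_0$ with
$$xQ_0'(x)\sim\alpha\beta(\log x)^{\beta-1}.$$
Then $Q(x)\sim\alpha(\log x)^\beta$, and (T) holds with $A=1$. The case $\beta=1$ is regular variation of $\overline F$ with index $-\alpha$. The centered standard lognormal law belongs to $\mathbf{LN}(1/2,2)$.

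### 2.2. Conditions (G) and (M)

Expand $G=\sum_{m\ge q}c_mH_m$ in Hermite polynomials, with $c_q\neq0$. The integer $q\ge1$ is the *Hermite rank*. Let $(Y,Y^\theta)$ be a standard Gaussian pair with correlation $\theta$. Define $T_\theta f(Y)=E[f(Y^\theta)\mid Y]$, and let $G_b=(G\wedge b)\vee(-b)$.

**Condition (G).** For some $\delta\in(0,1]$, we have $E[(G(Y)-G(Y^\theta))^2]=O((1-\theta)^\delta)$ as $\theta\uparrow1$.

**Condition (M).** One of the following holds.

- **M₁** $r(h)=O(h^{-\gamma})$ with $q\gamma>1$.
- **M₂** $q=1$ and $r(h)=h^{-\gamma}L(h)$, with $0<\gamma\le1$ and $L$ slowly varying.
- **M₃** $q\ge2$ and $r(h)=c_0h^{-\gamma}(1+O(h^{-\delta'}))$, with $c_0,\delta'>0$ and $0<q\gamma<1$.

Under M₁ or M₂, let $Z$ be standard normal and put $\nu=1$. Under M₃, put $\nu=q$ and let $Z$ be the Hermite variable
$$Z=c\,\operatorname{sign}(c_q)\,I_q\Big(\int_0^1k_t^{\otimes q}\,dt\Big),\qquad k_t(y)=(t-y)_+^{-(1+\gamma)/2}. \tag{2.2}$$
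Here $I_q$ is the multiple Wiener–Itô integral, and $c>0$ makes the variance one. In each case $Z$ is the weak limit of $S_n/\sigma_n$ [5, 10, 26].

Put $\gamma_0=\gamma\wedge(1/q)$ and $\lambda_j=\sum_{|h|<n}|r(h)|^j$. Under (T) and (M),
$$\lambda_j\le n^{(1-j\gamma_0)_++o(1)},\qquad \sigma_n^2=n^{2-q\gamma_0+o(1)},\qquad cn\le\sigma_n^2\le Cn^2. \tag{2.3}$$
These relations follow from $\sigma_n^2=\sum_m m!\,c_m^2\sum_{t,u\le n}r(t-u)^m$. To see that $\sigma_n^2\ge cn$, note that $\rho:=\sup_{h\ne0}|r(h)|<1$ and that, by T₁, $G$ is not a polynomial. Hence some $m$ has $c_m\neq0$ and $\sum_{h\ne0}|r(h)|^m\le1/2$.

### 2.3. Time series models satisfying the conditions

**Example 2.1.** Under T₁, condition (G) holds if $G$ is monotone on each of finitely many intervals covering the line. Indeed, $G_b$ then has total variation $O(b)$. A given point lies between $Y$ and $Y^\theta$ with probability $O(\sqrt{1-\theta})$, uniformly in the point. The expectation in (G) is therefore $O(b^2\sqrt{1-\theta}+b^{-c})$, and we take $b=(1-\theta)^{-1/8}$.

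In particular, (G) holds for Gaussian copula sequences, $G=F^{\leftarrow}\circ\Phi$, and for their centered squares whenever these satisfy T₁.

**Example 2.2.** Let $(Y_t)$ be $m$-dependent, an ARMA or FARIMA process, or fractional Gaussian noise. Then (M) holds for every rank, except on the boundary $q\ge2$, $q\gamma=1$. That boundary is not covered by Theorem 3.1.

## 3. Main results

### 3.1. The tail on the whole line

Let $M_n$ be the maximum of $n$ iid variables with law $F$, independent of $Z$.

**Theorem 3.1.** *Assume (T), (G) and (M). Then*
$$\lim_{n\to\infty}\ \sup_{x\in\mathbb R}\Big|\frac{P(S_n>x)}{P(\sigma_nZ+M_n>x)}-1\Big|=0.$$

Thus the dependence affects the tail only through $\sigma_n$ and $Z$. The proof is given in Section 5.

Write $Z=I_\nu(f)$ and $\kappa=\sup_{\|h\|=1}\langle f,h^{\otimes\nu}\rangle$. In the normal case $\kappa=1$. Under M₃ we have $\kappa>0$ if $q$ is odd or $c_q>0$. When $\kappa>0$, Borell's large deviation theorem for Wiener chaos (see [13]) states that
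$$-\log P(Z>z)\sim\tfrac12(z/\kappa)^{2/\nu},\qquad z\to\infty. \tag{3.1}$$

**Corollary 3.2.** *Assume $F\in\mathbf{LN}(\alpha,\beta)$, (G), (M) and $\kappa>0$.*

1. *If $\beta<2$ or $\nu\ge2$, then, uniformly for $x\ge\sigma_n$,*
$$P(S_n>x)\sim P(Z>x/\sigma_n)+n\overline F(x).$$
*Put $t_n^*=\kappa\sigma_n|2\log(n\overline F(\sigma_n))|^{\nu/2}$. For every $\varepsilon>0$, the second term is negligible when $x\le(1-\varepsilon)t_n^*$, and the first is negligible when $x\ge(1+\varepsilon)t_n^*$.*
2. *If $\beta\ge2$ and $\nu=1$, then $(t_n)$ is separating if and only if $t_n/(\sigma_n(\log n)^{\beta-1})\to\infty$.*

For regularly varying tails,
$$t_n^*\sim\kappa\sigma_n\big[(\alpha(2-q\gamma_0)-2)\log n\big]^{\nu/2},$$
which is Nagaev's threshold in the iid case. For lognormal sequences the criterion is $t_n\gg\sigma_n\log n$. This improves on [15] even under $m$-dependence.

### 3.2. The admissible memory

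At linear scale, polynomial decay of $r$ is far more than one needs. The next theorem assumes neither (G) nor (M).

**Theorem 3.3.** *Let $F\in\mathbf{LN}(\alpha,\beta)$ and $\beta^*=\max(\beta,2\beta-2)$. If*
$$r(n)(\log n)^{\beta^*}\to0, \tag{3.2}$$
*then $t_n=\delta n$ is separating for every $\delta>0$. If $G$ is non-decreasing and $r(n)\downarrow0$, the converse holds as well.*

For regularly varying tails, (3.2) is the condition $r(n)\log n\to0$ which Berman [3] introduced for Gaussian maxima. For lognormal tails it reads $r(n)(\log n)^2\to0$.

### 3.3. The admissible tails

**Proposition 3.4.** *Let $G$ be non-decreasing. Suppose that for every $m\ge2$ the model with $r(h)=(1-|h|/m)_+$ has some separating sequence. Then T₂ holds.*

Weibull tails violate T₂, and so does $Q(x)=\exp(\sqrt{\log x})$. For these tails, (1.1) fails for some finitely dependent Gaussian copula, however fast $t_n$ grows. The restriction met in [15] therefore reflects an actual failure of (1.1).

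## 4. Application to a large sample covariance matrix

Let the rows of a $p\times n$ matrix $(X_{it})$ be iid copies of $(X_t)$. Put
$$D_n=\max_{i\le p}\sum_{t=1}^n(X_{it}^2-E[X^2]),$$
the largest centered diagonal entry of the sample covariance matrix. Suppose that $G^2-E[X^2]$ satisfies the conditions of Theorem 3.1, and let $\sigma_n,Z,M_n$ refer to this function.

For $0<u\le v\le1$ we have $0\le(1-u)^p-(1-v)^p\le v/u-1$. Hence, for *every* sequence $p=p_n$,
$$\sup_x\big|P(D_n\le x)-P(\sigma_nZ+M_n\le x)^p\big|\to0.$$

**Example 4.1.** Take Student marginals with $\alpha>4$ degrees of freedom and the copula of fractional Gaussian noise with $\gamma<1/2$. The centered square has rank 2, $\sigma_n\asymp n^{1-\gamma}$, and $Z$ has a Rosenblatt law. Let $p=\lceil n^\zeta\rceil$ with $\zeta>0$, and choose $a_n$ with $nP(X^2>a_n)\to1$. Corollary 3.2 gives two regimes.

- If $\zeta>\alpha(1-\gamma)/2-1$, then $D_n/a_{np}$ has a Fréchet limit with index $\alpha/2$.
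- Otherwise $D_n/(\sigma_n\log p)\to2\kappa$ in probability.

For $m$-dependent rows, [15] obtains the Fréchet limit as soon as $\zeta>\alpha/4-1$. Long memory thus raises the critical dimension.

## 5. Proof of Theorem 3.1

We use four known inequalities. The symbol $\|\cdot\|_p$ denotes the $L^p$ norm, taken under the standard normal law for functions on $\mathbb R$.

- **Gaussian Hölder inequality** ([8, Theorem 1]). If jointly Gaussian standard normal variables $N_i$ have a correlation matrix bounded above by $\operatorname{diag}(p_i)$, then $E\prod f_i(N_i)\le\prod\|f_i\|_{p_i}$ for $f_i\ge0$.
- **Hypercontractivity.** For $p\ge2$, $\|U\|_p\le p^{j/2}\|U\|_2$ if $U$ is a real Gaussian polynomial of degree at most $j$, or a homogeneous chaos of order $j$ with values in a normed space.
- **Pisier's inequality** ([22, Theorem 2.2]). For independent standard normal vectors $\xi,\xi'$ and a smooth map $V$ into a normed space, $\|V(\xi)-EV(\xi)\|_p\le\frac\pi2\|DV(\xi)\xi'\|_p$. For real $V$ the right side is at most $C\sqrt p\,\||DV|\|_p$.
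- **Stein kernel bound** ([14, Section 3]). If $U$ is centered, has a density, and $E[U\varphi(U)]=E[\tau\varphi'(U)]$ for all test functions $\varphi$, then $\mathcal W_p(U,N)\le C\sqrt p\,\|\tau-1\|_p$ for $p\ge2$. Here $N$ is standard normal and $\mathcal W_p$ is the Wasserstein distance.

The passage from $\mathcal W_p$ bounds with growing $p$ to relative tail errors is an idea of Fang and Koike [11].

### Notation

Constants $c,C>0$ do not depend on $n$ or $x$. All estimates hold for large $n$, uniformly in $x$. Write $S_n(f)=\sum_{t\le n}f(Y_t)$ and $\bar r(d)=\sup_{h\ge d}|r(h)|$. Represent $Y_t=\langle e_t,\xi\rangle$ with unit vectors $e_t\in\mathbb R^n$. Put
$$s=x\vee\sigma_n,\qquad p=\lceil Q(s)\rceil,\qquad\Delta=s\,p^{-A-3q-9}.$$
By T₁ and (2.3),
$$p=s^{o(1)},\qquad n\le Cs^2\le e^{(1-c)Q(s)}. \tag{5.1}$$

We call $U$ *small* if $\|U\|_p\le C\Delta/p$. In that case $P(|U|>\Delta)\le(C/p)^p=o(\overline F(s))$. A bound $\|U\|_p\le p^Cs^{1-c}$ implies smallness. Since $\sigma_n\le Cn$, so does a bound $\|U\|_p\le p^C\sigma_nn^{-c}$.

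We shall split $S_n$ into a smooth part, the sum of the large values, and a small remainder.

### Two moment bounds

The first lemma holds for any correlation function and any integer $p\ge1$.

**Lemma 5.1.** *Let $\phi\ge0$ be bounded, let $d\ge1$ be an integer, and put $\eta=2p\bar r(d)$. For any event $E\in\sigma(Y_i)$,*
$$E\big[\mathbf 1_E\,(S_n(\phi)-2pd\|\phi\|_\infty)_+^p\big]\le P(E)^{1/(1+\bar r(d))}\,(n\|\phi\|_{1+\eta})^p.$$

*Proof.* Sum $\prod_{j=1}^p\phi(Y_{t_j})$ over the tuples for which $i,t_1,\dots,t_p$ have mutual distances at least $d$. If the $t_j$ are chosen successively, at most $2pd$ indices are excluded at each step. The sum is therefore at least $(S_n(\phi)-2pd\|\phi\|_\infty)_+^p$.

For such a tuple, the off-diagonal part of the quadratic form of the correlation matrix is at most
$$\bar r(d)\Big(2|v_0|\sum_{j\ge1}|v_j|+\Big(\sum_{j\ge1}|v_j|\Big)^2\Big)\le\bar r(d)v_0^2+\eta\sum_{j\ge1}v_j^2.$$
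Apply the Gaussian Hölder inequality to each of the at most $n^p$ terms. ∎

Under (M), (5.1) allows us to choose $d\le p^C$ with $\eta\le1/\log n$. Interpolation between $L^1$ and $L^\infty$ gives $n\|\phi\|_{1+\eta}\le e(n\|\phi\|_1+\|\phi\|_\infty)$. Hence
$$\|S_n(\phi)\|_p\le e\,n\|\phi\|_1+p^C\|\phi\|_\infty. \tag{5.2}$$

Fix an integer $k>1/\gamma_0$. Then $k>q$ and $\sum_h|r(h)|^k<\infty$. Let $f^\sharp$ denote the part of the Hermite expansion of $f$ of order at least $k$.

**Lemma 5.2.** *For bounded $f$ and $0<\theta<1$,*
$$\|S_n(T_\theta f^\sharp)\|_p^2\le p^C\log\frac1{1-\theta^2}\,\big(n\|f\|_2^2+\|f\|_\infty^2\big).$$

*Proof.* Let $W$ be Brownian motion in $\mathbb R^n$. For $v<1$ put
$$u_v(y)=Ef^\sharp(y+\sqrt{1-v}\,N),\qquad L^j_v=\sum_tu_v^{(j)}(\langle e_t,W_v\rangle)\,e_t^{\otimes j}.$$
Itô's formula gives $dL^j=L^{j+1}dW$. For $j<k$ we have $L_0^j=0$, because $u_0^{(j)}(0)=E[f^\sharp(N)H_j(N)]=0$. Apply the Hilbert space Burkholder inequality and Minkowski's inequality $k$ times:
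$$\|L_v^0\|_p^2\le p^C\int_0^v(1-w)^{k-1}\|L_w^k\|_p^2\,dw.$$

Since $f-f^\sharp$ is a polynomial of degree less than $k$,
$$u_w^{(k)}(y)=(1-w)^{-k/2}E[f(y+\sqrt{1-w}\,N)H_k(N)].$$
Thus $u_w^{(k)}(\sqrt w\,y)^2\le k!\,(1-w)^{-k}\,T_{\sqrt w}(f^2)(y)$.

The Gram matrix $(r(t-u)^k)$ of the tensors $e_t^{\otimes k}$ has bounded operator norm. By (5.2),
$$\|L_w^k\|_p^2\le C(1-w)^{-k}\|S_n(T_{\sqrt w}(f^2))\|_p\le p^C(1-w)^{-k}(n\|f\|_2^2+\|f\|_\infty^2).$$
Finally, $L^0_{\theta^2}$ has the law of $S_n(T_\theta f^\sharp)$. ∎

### The decomposition

Fix $\varepsilon\in(0,1/4)$, to be chosen in Lemma 5.4. Define
$$\theta_0=1-n^{-\varepsilon},\qquad g_0=T_{\theta_0}G_{n^\varepsilon},\qquad g=G-G^\sharp+g_0^\sharp,\qquad B=S_n(g).$$
The smooth function $g$ has the same Hermite coefficients as $G$ below order $k$. In particular it has rank $q$. By (G) and T₁, $\|G-g_0\|_2\le Cn^{-c}$, so
$$\|S_n-B\|_2\le Cn^{1/2-c}. \tag{5.3}$$

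**Lemma 5.3.** *Let $b=sp^{-K}$ and $J=\sum_tX_t\mathbf 1(|X_t|>b)$. If the constant $K$ is large enough, then $b\le\Delta$ and $S_n-B-J$ is small.*

*Proof.* Put $\theta=1-s^{-4/\delta}>\theta_0$. Truncation is 1-Lipschitz, so (G) gives
$$\|G_b-T_\theta G_b\|_2\le Cs^{-2}\le C/n.$$
We have $S_n-B=S_n(f_1^\sharp)+S_n(T_\theta f_2^\sharp)$, where
$$f_1=G-T_\theta G_b,\qquad f_2=G_b-T_{\theta_0/\theta}G_{n^\varepsilon}.$$
Since $b=s^{1-o(1)}\ge n^\varepsilon$, we have $\|f_2\|_\infty\le2b$ and $\|f_2\|_2\le Cn^{-c}$. Lemma 5.2 yields
$$\|S_n(T_\theta f_2^\sharp)\|_p\le p^C(s^{1-c}+b).$$

Next write $f_1=G\,\mathbf 1(|G|>b)+f_3$, where
$$f_3=G_b-T_\theta G_b-b\operatorname{sign}(G)\mathbf 1(|G|>b),\qquad\|f_3\|_\infty\le3b.$$
By T₁ and Hölder's inequality there is $a>2$ with $E[|X|^a|H_m(Y)|]<\infty$ for all $m$. For $m<k$ it follows that
$$n\|f_3\|_1+n\,|E[f_1(Y)H_m(Y)]|\le C+Cnb^{1-a}\le s^{1-c}.$$
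Hence $\|S_n(f_1-f_1^\sharp)\|_p\le p^Cs^{1-c}$. By (5.2), also $\|S_n(f_3)\|_p\le p^C(s^{1-c}+b)$.

Altogether, $\|S_n-B-J\|_p\le p^C(s^{1-c}+b)$. The exponent $C$ does not depend on $K$, and the claim follows. ∎

### The smooth part

Let $B_i=E[B\mid\xi-Y_ie_i]$. This variable is independent of $Y_i$.

**Lemma 5.4.** *If $\varepsilon$ is small enough, then*
$$\max_{i\le n}\|B-B_i\|_p+\mathcal W_p(B,\sigma_nZ)\le p^C\sigma_nn^{-c}.$$

*Proof.* The difference $g-g_0$ is a polynomial of degree less than $k$ with bounded coefficients. For each fixed $j$, therefore,
$$|g^{(j)}(y)|\le Cn^{(j+1)\varepsilon}(1+|y|)^k. \tag{5.4}$$
Write $U\lesssim a$ if $\|U\|_{2p}\le p^Cn^{(q+3)\varepsilon}a$. Since $\log n\le p$, (5.4) gives $\max_t|g^{(j)}(Y_t)|\lesssim n^{-\varepsilon}$ for $j\le q+1$. The spare factor $n^{-\varepsilon}$ absorbs the factors $n^{o(1)}$ in (2.3).

We iterate Pisier's inequality, as is done in higher-order concentration [1]. Let $f$ be smooth, with derivatives of polynomial growth, and orthogonal to all polynomials of degree less than $j$. Then $Ef^{(l)}(Y)=0$ for $l<j$. For vectors $v_t$ in a finite-dimensional normed space, $j$ applications followed by hypercontractivity give
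$$\Big\|\sum_tf(Y_t)v_t\Big\|_{2p}\le p^C\Big\|\Big(E'\Big\|\sum_tf^{(j)}(Y_t)\zeta_tv_t\Big\|^2\Big)^{1/2}\Big\|_{2p}. \tag{5.5}$$
Here $(\zeta_t)$ is the product of $j$ independent copies of $(Y_t)$, and $E'$ integrates these copies. In a Hilbert space, the inner expectation is at most
$$\max_t|f^{(j)}(Y_t)|^2\sum_{t,u}|r(t-u)|^j\,|\langle v_t,v_u\rangle|. \tag{5.6}$$

*The influence of one coordinate.* Take $f=g'$ and $j=q-1$. With $v_t=e_t$, the sum in (5.6) is at most $n\lambda_q$, so
$$|DB|\lesssim\sigma_n. \tag{5.7}$$
With $v_t=r(t-i)$, that sum is at most $\lambda_1^2$ if $q=1$, and at most $\lambda_2\lambda_{q-1}$ if $q\ge2$. By (2.3), both cases give
$$\langle DB,e_i\rangle\lesssim\sigma_nn^{-\gamma_0/2}.$$
Pisier's inequality in the single variable $Y_i$ now bounds $\|B-B_i\|_p$ as claimed.

*The coupling under M₁ and M₂.* We use a second-order Poincaré argument in the manner of [7]. We first show that
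$$\|D^2B\|_{\rm op}\lesssim\sigma_nn^{-c_*}, \tag{5.8}$$
where $c_*>0$ depends only on $q$ and $\gamma$. Note that $D^2B=\sum_tg''(Y_t)\,e_t\otimes e_t$. If $q=1$, its norm is at most $\lambda_1\max_t|g''(Y_t)|$, which suffices.

If $q\ge2$, then M₁ holds, and by decreasing $\gamma$ we may assume $(q-1)\gamma<1<q\gamma$. Use (5.5) with $f=g''$, $j=q-2$ and the operator norm. Write $r_{tu}=r(t-u)$ and
$$a_1=|r_{tu}r_{vz}|,\qquad a_2=|r_{uv}r_{zt}|,\qquad a_3=|r_{tv}r_{uz}|.$$
Wick's formula gives
$$E'\operatorname{tr}\Big(\sum_tg^{(q)}(Y_t)\zeta_t\,e_t\otimes e_t\Big)^4\le\max_t|g^{(q)}(Y_t)|^4\sum_{t,u,v,z}a_1a_2(a_1+a_2+a_3)^{q-2}.$$
The summand is at most $C\sum_{i\ne j}a_i^{q-1}a_j$. By permuting $t,u,v,z$, the six resulting sums are equal. Each is at most
$$\sum_{t,v\le n}\big[(|r|^{q-1}*|r|)(t-v)\big]^2\le C\sum_{t,v\le n}(1+|t-v|)^{2-2q\gamma}\le Cn^{2-4c_*}.$$
This proves (5.8).

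Put $\tilde g=\int_0^1T_\theta g\,d\theta/\theta$ and $\tilde B=S_n(\tilde g)$. The function $\tilde g$ has rank $q$ and satisfies (5.4) for $j\ge1$. Thus (5.7) and (5.8) hold for $\tilde B$ too.

For $\tau=\langle DB,D\tilde B\rangle$, Gaussian integration by parts [20] gives $E[B\varphi(B)]=E[\tau\varphi'(B)]$ and $E\tau=\operatorname{var}(B)$. Moreover,
$$|D\tau|\le\|D^2B\|_{\rm op}|D\tilde B|+\|D^2\tilde B\|_{\rm op}|DB|.$$
For small $\varepsilon$, Pisier's and Hölder's inequalities yield $\|\tau-\operatorname{var}(B)\|_p\le p^C\sigma_n^2n^{-c}$. By (5.3), $\operatorname{var}(B)=\sigma_n^2(1+O(n^{-c}))$. The variable $B$ has a density, being a nonconstant analytic function of $\xi$. The Stein kernel bound finishes this case.

*The coupling under M₃.* Apply (5.5) to $f=g-c_qH_q$, with $j=q+1$ and $v_t=1$. This gives
$$B-c_qS_n(H_q)\lesssim(n\lambda_{q+1})^{1/2}\le\sigma_nn^{-c_*}.$$
Also $\|c_qS_n(H_q)\|_2=\sigma_n(1+O(n^{-c}))$. It remains to prove a polynomial rate in the non-central limit theorem for $H_q$. For fractional Gaussian noise such a rate is due to [4].

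On $(0,1]$, let $\eta_n(t)=c_0^{-1/2}n^{\gamma/2}Y_{\lceil nt\rceil}$, with covariance $\mathcal K_n$. Let $\mathcal K(t,u)=|t-u|^{-\gamma}$. We have $|\mathcal K_n|\le C\mathcal K$ everywhere, and $\mathcal K_n/\mathcal K=1+O(n^{-c})$ when $|t-u|>n^{-1/2}$. Since $q\gamma<1$,
$$\|\mathcal K_n-\mathcal K\|_{L^q([0,1]^2)}\le Cn^{-c}.$$

For $m\le n$, let $\Pi$ average over each of $m$ equal subintervals. Using Wick powers, put
$$U_n=\int_0^1{:}\eta_n(t)^q{:}\,dt,\qquad U_{n,m}=\int_0^1{:}(\Pi\eta_n)(t)^q{:}\,dt.$$
Then $U_n$ is a multiple of $S_n(H_q)$. With $\Pi_1,\Pi_2$ acting on the two arguments,
$$E(U_n-U_{n,m})^2=q!\iint\big[\mathcal K_n^q-2(\Pi_1\mathcal K_n)^q+(\Pi_1\Pi_2\mathcal K_n)^q\big]\le Cm^{-c}.$$
Indeed, the contractions $\Pi_1,\Pi_2$ fix $\mathcal K_m$, so all three kernels lie within $Cm^{-c}$ of $\mathcal K_m$ in $L^q$.

For $n'\ge n$, let $R,R'$ be the covariance matrices of the $m$ block averages of $\eta_n,\eta_{n'}$. Their entries are $O(m^2)$ and differ by $O(m^2n^{-c})$. Realize the two vectors by applying $R^{1/2}$ and $R'^{1/2}$ to one standard normal vector. Since $\|R^{1/2}-R'^{1/2}\|_{\rm op}\le\|R-R'\|_{\rm op}^{1/2}$, this coupling has
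$$\|U_{n,m}-U_{n',m}\|_2\le Cm^Cn^{-c}.$$

Let $m$ be a small power of $n$. Hypercontractivity and the triangle inequality give $\mathcal W_p(U_n,U_{n'})\le Cp^{q/2}n^{-c}$ for every $p\ge2$. As $n'\to\infty$, $U_{n'}$ converges in law to a multiple of $Z$ [10, 26]. The bound passes to the limit by lower semicontinuity. Its case $p=2$ shows that the normalizations agree up to $1+O(n^{-c})$. ∎

### Insensitivity of the limit law

Small ball bounds of every polynomial order for the derivative of a Hermite variable were obtained from directional derivatives in [18]. We need an exponential bound, which we get from the time ordering in (2.2).

**Lemma 5.5.** *For all large integers $m$, all $z\in\mathbb R$ and $0<w\le m^{-q-3}$,*
$$P(z-w<Z\le z+w)\le\frac Cm\,P(Z>z-w)+Ce^{-cm}.$$

*Proof.* We first show that the Malliavin derivative satisfies
$$P(|DZ|\le c/m)\le e^{-cm}. \tag{5.9}$$
This is trivial for normal $Z$, so assume M₃.

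Put $\mu=(1-\gamma)/2$, and fix a nonzero $\psi\ge0$ in $C_c^\infty(0,1)$. Define
$$h(y)=\frac{\sin\pi\mu}\pi\int_{-\infty}^y(y-v)^{-\mu}\psi'(v)\,dv.$$
The function $h$ is bounded, vanishes for $y\le0$, and is $O(y^{-1-\mu})$ at infinity. By the beta integral, $\int k_th=\psi(t)$.

For $1\le j\le m$ put $h_j(y)=m^\mu h(my-j+1)$. Then $\|h_j\|_{L^2}\le\|h\|_{L^2}$, and
$$V_j:=\langle DZ,h_j\rangle=\pm c\,I_{q-1}\Big(\int\psi(mt-j+1)\,k_t^{\otimes(q-1)}\,dt\Big).$$
The variable $V_j$ depends only on the noise on $(-\infty,j/m]$. Given the noise on $(-\infty,(j-1)/m]$, it is a sum of chaoses of order at most $q-1$ in the remaining noise. Its top-order kernel is deterministic and, by scaling, has norm $c\,m^{-1+(q-1)\gamma/2}\ge c/m$.

Hypercontractivity and the Paley–Zygmund inequality show that $|V_j|>c/m$ with conditional probability at least $c$. Successive conditioning proves (5.9).

Now use $E[|DZ|^2\varphi'(Z)]=\nu E[Z\varphi(Z)]$, with $\varphi$ vanishing on $(-\infty,z-w]$ and $\varphi'$ increasing to the indicator of $(z-w,z+2w)$. Together with (5.9), this bounds the probability in the lemma by
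$$e^{-cm}+Cm^2w\,E[|Z|;Z>z-w].$$
By hypercontractivity, the last expectation is at most $m^qP(Z>z-w)+e^{-m}$. ∎

### The upper and lower bounds

Let $E_i=\{|X_i|>b\}$ and $\pi_b=P(E_i)$. By T₁ and (2.1), $\pi_b=e^{-Q(s)(1+o(1))}$. Then (5.1) gives $n\pi_b\le e^{-cQ(s)}$.

The Gaussian Hölder inequality yields $P(E_i\cap E_j)\le\pi_b^{2/(1+|r(i-j)|)}$. For a sufficiently large fixed $d$, it follows that
$$\sum_{i\ne j}P(E_i\cap E_j)\le2nd\,\pi_b^{2/(1+\rho)}+n^2\pi_b^{2/(1+\bar r(d))}=o(n\overline F(s)). \tag{5.10}$$

If at most one $E_i$ occurs, then
$$\mathbf 1(B+J>y)=\mathbf 1(B>y)+\sum_i\mathbf 1_{E_i}\big[\mathbf 1(B+X_i>y)-\mathbf 1(B>y)\big].$$
If $j\ge2$ of them occur, the two sides differ by at most $j+1\le2j(j-1)$. Hence, uniformly in $y$,
$$P(B+J>y)=P(B>y)+\sum_iP(X_i>b,\ B+X_i>y)-R(y)+o(n\overline F(s)),$$
where $0\le R(y)\le\sum_iP(E_i,\ B>y)$.

With $X$ independent of $Z$, define
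$$\Psi(y)=P(\sigma_nZ>y)+nP(X>b,\ \sigma_nZ+X>y).$$
In the $i$th terms, replace $B$ first by $B_i$ and then by $\sigma_nZ$. By Lemma 5.4, each replacement shifts the level by at most $\Delta$ and costs probability $o(\overline F(s))$. The term $P(B>y)$ is handled in the same way. Using also Lemma 5.3, we obtain
$$\Psi(x+3\Delta)-n\pi_b\Psi(x-\Delta)-o(n\overline F(s))\le P(S_n>x)\le\Psi(x-3\Delta)+o(n\overline F(s)). \tag{5.11}$$

Put $\Gamma(y)=P(\sigma_nZ+M_n>y)$. On $(b,\infty)$, the law of $M_n$ has a density with respect to $F$ lying between $nF(b)^{n-1}\sim n$ and $n$. Also $P(0\le M_n\le b)\to1$. Consequently
$$(1-o(1))\Psi(y)\le\Gamma(y)\le\Psi(y-\Delta),\qquad\Gamma(x)\ge P(Z\ge0)P(M_n>s)\ge cn\overline F(s). \tag{5.12}$$
It therefore suffices to prove $\Gamma(x-4\Delta)\sim\Gamma(x+4\Delta)$.

Suppose first that $s\le\sigma_np^{A+q+2}$. Condition on $M_n$ and apply Lemma 5.5 with $m=p^2$ and $w=4\Delta/\sigma_n\le4p^{-2q-7}$. This gives
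$$\Gamma(x-4\Delta)-\Gamma(x+4\Delta)\le Cp^{-2}\Gamma(x-4\Delta)+Ce^{-cp^2}=o(\Gamma(x-4\Delta)).$$

Otherwise $s=x>\sigma_np^{A+q+2}$. Outside an event of probability at most $p^{-p}$ we have $|Z|\le p^{q+1}$, and then $|\sigma_nZ|+4\Delta\le2xp^{-A-1}$. By T₃, both $\Gamma(x-4\Delta)$ and $\Gamma(x+4\Delta)$ are equivalent to $n\overline F(x)$.

Thus, uniformly in $x$,
$$P(S_n>x)\sim\Gamma(x)\sim\Psi(x). \tag{5.13}$$
This proves Theorem 3.1. ∎

## 6. Proof of Corollary 3.2

Take any sequence $x=x_n\ge\sigma_n$. Write $z=x/\sigma_n$, $Q=Q(x)$ and $\ell=(\log x)^{\beta-1}$. The definition of $\mathbf{LN}(\alpha,\beta)$ gives
$$\Big|\log\frac{\overline F(x-y)}{\overline F(x)}\Big|\le C\,\frac{\ell|y|}x+o(1),\qquad|y|\le x/2. \tag{6.1}$$
If $y=o(x)$ and $\ell y/x\to v\in\mathbb R$, the ratio tends to $e^{\alpha\beta v}$.

By passing to subsequences, we may assume that $z^{2/\nu}/Q$ either tends to zero or is bounded away from zero.

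In the first case, $P(Z>z)=e^{-o(Q)}$ by (3.1), whereas $n\overline F(x)\le n\overline F(b)\le e^{-cQ}$. So (5.13) gives the two-term formula.

In the second case, the event $\{Z>z/2\}$ contributes at most $n\overline F(b)e^{-cQ}=o(n\overline F(x))$ to the second term of $\Psi(x)$. That term therefore equals $n\overline F(x)(I+o(1))$, where
$$I=E\Big[\frac{\overline F(x-\sigma_nZ)}{\overline F(x)};\ Z\le z/2\Big].$$
By (6.1), the integrand is at most $C\exp(C\ell Z_+/z)$.

- If $\nu\ge2$, then $\ell/z\to0$. On $\{Z\le z/2\}$ we have $\ell Z_+/z\le\ell(Z_+/z)^{2/\nu}=o(1)\,|Z|^{2/\nu}$, because $\ell=o(Q)$. Dominated convergence gives $I\to1$.
- If $\nu=1$, then $I\to1$ whenever $\ell/z\to0$. This is automatic for $\beta<2$, where $\ell=o(\sqrt Q)$.

The two-term formula follows. To compare the terms, put $\Lambda_n=Q(\sigma_n)-\log n\asymp(\log n)^\beta$. Then
$$0\le Q(x)-Q(\sigma_n)\le C+C\ell\log z=o(\Lambda_n+z^{2/\nu}).$$
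Together with (3.1), this gives the threshold $t_n^*$ and proves part 1.

For part 2, suppose that $x\gg\sigma_n(\log n)^{\beta-1}$. Then $\ell/z\to0$ and $z^2\gg\ell^2\ge cQ$. Thus $I\to1$ and the normal term is negligible.

If instead $x=K\sigma_n(\log n)^{\beta-1}$ with $K$ fixed, then $\alpha\beta\ell/z\to\lambda\in(0,\infty)$. Hence $I\to e^{\lambda^2/2}>1$, and (1.1) fails at these points. ∎

## 7. Proof of Theorem 3.3

Let $x>\delta n$. Put $Q=Q(x)$, $\ell=(\log x)^{\beta-1}$ and $a=x/\ell$. In this section $b=x^{1-\varepsilon}$, and again $E_i=\{|X_i|>b\}$.

We have $Q(b)\sim(1-\varepsilon)^\beta Q$ and $n\le e^{(1-c)Q}$. For small fixed $\varepsilon$, the argument for (5.10) gives
$$\sum_{i\ne j}P(E_i\cap E_j)=o(n\overline F(x)). \tag{7.1}$$
This step uses only $r(h)\to0$.

### Sufficiency

Put $d=\lceil x^{\varepsilon/2}\rceil$ and $\widehat S=S_n(G_b)$. By (3.2) we can choose integers $p=x^{o(1)}$ such that
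$$2p\bar r(d)\le1,\qquad p/(Q+\ell^2)\to\infty.$$
We claim that, for $x^{-\varepsilon/4}\le u\le1$ and $E\in\sigma(Y_i)$ with $P(E)\ge e^{-3Q}$,
$$P(|\widehat S|>ux\mid E)\le4e^{-cpu^2}. \tag{7.2}$$

Let $M=C_1/u$, where $C_1$ is a large constant. Put $f=G_b\vee(-M)$ and $\phi=1+f/M$. Then $0\le\phi\le2b/M$. Since $EX=0$, we have $Ef(Y)\le E[X^2]/M$, and hence
$$\|\phi\|_2\le1+2E[X^2]/M^2.$$
Because $pdb=o(ux)$, the event $\{\widehat S>ux\}$ implies
$$S_n(\phi)-2pd\|\phi\|_\infty\ge n\big(1+\delta u/(2M)\big).$$
Also $P(E)^{-\bar r(d)}\le2$. Lemma 5.1 and Markov's inequality give
$$P(\widehat S>ux\mid E)\le2\Big(\frac{1+2E[X^2]u^2/C_1^2}{1+\delta u^2/(2C_1)}\Big)^p\le2e^{-cpu^2}.$$
The same argument for $-G$ completes the proof of (7.2).

In particular, $P(\widehat S>x/4)=o(\overline F(x))$. If $E_i$ is the only exceedance, then $S_n=\widehat S+X_i-b\operatorname{sign}(X_i)$. With (7.1), this yields
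$$P(S_n>x)=\sum_iP(X_i>x/2,\ X_i+\widehat S>x+b)+o(n\overline F(x)).$$

Fix $v\in(0,1/4)$, and note that $b=o(a)$. By (6.1) and (7.2), each summand is at least
$$\overline F(x+2va)\,P(|\widehat S|\le va\mid X_i>x+2va)\ge(e^{-Cv}-o(1))\,\overline F(x).$$
For an upper bound, split $(x/2,x-va]$ into intervals of length at most $va$. Each summand is at most
$$\overline F(x-va)+\sum_{1\le j\le\ell/(2v)}P\Big(X_i>(x-(j+1)va)\vee\tfrac x2,\ \widehat S>jva\Big).$$
By (6.1) and (7.2) again, this is at most
$$\overline F(x)\Big(e^{Cv}+o(1)+C\sum_{j\ge1}e^{C(j+1)v-cpj^2v^2/\ell^2}\Big).$$
The series tends to zero, since $p/\ell^2\to\infty$. Letting $v\downarrow0$ proves (1.1).

### Necessity

Assume that $G$ is non-decreasing and $r(n)\downarrow0$. Put
$$s_n^2=\operatorname{var}\Big(\sum_{t\le n}Y_t\Big),\qquad N=s_n^{-1}\sum_{t\le n}Y_t,\qquad\lambda=\sum_{h=0}^{n-1}r(h)\ge nr(n).$$
Every row sum of the correlation matrix lies in $[\lambda,2\lambda]$. Therefore
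$$s_n\ge n\sqrt{r(n)},\qquad\operatorname{cov}(Y_t,N)\ge\sqrt{r(n)/2}.$$
Suppose that $r(n)(\log n)^{\beta^*}\ge c$ along a subsequence, to which we restrict $n$.

*The case $\beta\le2$.* Here $r(n)Q(n)\ge c$. Let $h=\sqrt{\eta Q(n)}$ with $\eta>0$ small, and put $d\widetilde P=e^{hN-h^2/2}\,dP$. Under $\widetilde P$, each $Y_t$, $t\le n$, is shifted by at least a constant $h_0>0$.

Choose $\delta$ with $0<2\delta<EG(Y+h_0)$. By monotonicity and the ergodic theorem, $\widetilde P(S_n>2\delta n)\to1$. The Cauchy–Schwarz inequality gives
$$P(S_n>2\delta n)\ge e^{-h^2}\,\widetilde P(S_n>2\delta n)^2\ge\tfrac12e^{-\eta Q(n)}.$$
For small $\eta$, the right side is of larger order than $n\overline F(2\delta n)$. So $\delta n$ is not separating.

*The case $\beta>2$.* Here $s_n\ge cn/(\log n)^{\beta-1}$. Since $r\ge0$, we have $\sigma_n\le Cs_n$. Monotonicity gives $c_1>0$, and Hölder's inequality yields
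$$c_1s_n=E[S_nN]\le C\|S_n\|_1^{1/2}\|S_n\|_2^{1/2}.$$
Thus $E[(S_n)_+]\ge cs_n$. By the Paley–Zygmund inequality, there is $c'>0$ such that, uniformly in $i$,
$$P(S_n-X_i>y)\ge c',\qquad y=c'n/(\log n)^{\beta-1}.$$

Gaussian variables with non-negative correlations are associated [23]: increasing events are positively correlated. Hence $P(X_i>x-y,\ S_n-X_i>y)\ge c'\,\overline F(x-y)$. At $x=2\delta n$, Bonferroni's inequality and (7.1) give
$$\liminf\frac{P(S_n>x)}{n\overline F(x)}\ge c'\exp\Big(\frac{\alpha\beta c'}{2\delta}\Big).$$
This exceeds one for small $\delta$. ∎

## 8. Proof of Proposition 3.4

Fix $m$, put $\rho=1-1/m$, and let $0<\vartheta<\rho^2$. By assumption there is a fixed $n\ge2$ with $P(S_n>x)\le2n\overline F(x)$ for all large $x$.

Define $u$ by $\overline\Phi(u)=\overline F(x)$, so that $\{X_1>x\}=\{Y_1>u\}$ almost surely. Let $y\ge0$ satisfy $Q(y)\le\vartheta Q(x)$. For large $x$ we have $\overline\Phi(\rho u)\le\overline F(y)$, so $Y_2>\rho u$ implies $X_2>y$ almost surely. By association,
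$$P(S_n>x+y)\ge P(Y_1>u,\ Y_2>\rho u)\,P(X\ge0)^{n-2}\ge c\,\overline F(x).$$
Thus, for all large $x$,
$$Q(x+y)\le Q(x)+C\quad\text{whenever }y\ge0\text{ and }Q(y)\le\vartheta Q(x). \tag{8.1}$$

Taking $y=1$ shows that $Q$ has bounded jumps. For large $x$ we can therefore choose $x'<x$ with $0\le Q(x')-\vartheta Q(x)\le C$.

Put $y=C'x/Q(x)$, and suppose that $Q(y)\le\vartheta^2Q(x)$. Then (8.1) applies at every point to the right of $x'$. Stepping from $x'$ to $x$ gives
$$(1-\vartheta)Q(x)\le C(x/y+2)=CQ(x)/C'+2C.$$
This is false for large $x$ if $C'$ is large enough. Hence $Q(C'x/Q(x))>\vartheta^2Q(x)$ for all large $x$.

Apply this inequality at $x$ and then at $x_1=C'x/Q(x)$. Since eventually $C'x_1/Q(x_1)\le x/Q(x)$, we obtain
$$\vartheta^4Q(x)\le Q(x/Q(x))\le Q(x).$$
Letting $m\to\infty$ and $\vartheta\uparrow1$ proves T₂. ∎
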